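\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\done}{\hfill {\footnotesize $\blacksquare$}\medskip}

\title{Cross products and permutation polynomials of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every characteristic, infinitely many fields $GF(q)$ of non-square order are shown to have a
non-exceptional permutation binomial of degree $O(q^{1/3})$. This lowers the exponent $1/2$ of the
family which Ball and Zieve obtained from the Ree-Tits spread. In the other direction, a
non-exceptional permutation polynomial of a prime field $GF(p)$ whose derivative has no repeated
root is shown to have degree at least $p^{1/3}$, where Weil's theorem gives $p^{1/4}$.
\end{abstract}

Let $GF(q)$ be the field with $q$ elements, let $p$ be its characteristic and let $K$ be its
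algebraic closure. A polynomial $f$ over $GF(q)$ is a {\em permutation polynomial} if it induces a
bijection of $GF(q)$, and it is {\em exceptional} if it does so on infinitely many finite extensions
of $GF(q)$. By Weil's theorem on curves, $f$ is not exceptional if $f(X)-f(Y)$ has an absolutely
irreducible factor over $GF(q)$ other than $X-Y$. The same theorem shows that a non-exceptional
permutation polynomial has degree at least $q^{1/4}$ (see \cite{Gathen91} or \cite{Zieve13}).

We are concerned with how small this degree can really be. Ball and Zieve \cite{BZ04} showed that
for $q=3^{2h+1}$ and $\alpha=\sqrt{3q}$ the polynomial
$$x^{2\alpha+3}+(ax)^{\alpha}-a^2x,$$
which comes from the Ree-Tits symplectic spread, permutes $GF(q)$, and that it is not exceptional
if $\alpha>3$ and $a\neq 0$. Examples of degree about $\sqrt q$ were already known for squares and
for powers of $2$, and theirs was the first for odd non-squares.

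We shall construct examples of degree about $q^{1/3}$ in every characteristic. They are listed in
Table~\ref{examples}. We know of no earlier statement that the exponent $1/2$ can be lowered,
although in even characteristic this can be read off from \cite{BCL08}, as we explain below.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
source & $q$ & degree & restrictions \\
\hline
Ball-Zieve \cite{BZ04} & $3^{2h+1}$ & $2\sqrt{3q}+3$ & $h\geq 1$ \\
\hline
Theorem~\ref{main} & $R^{3k}$ & $(R^3q^{1/3}+1)/2$ & $R$ odd, $(k,6)=1$ \\
Theorem~\ref{main} & $R^{3k}$ & $(Rq^{1/3}+1)/2$ & $R\equiv 1 \bmod 6$, $k$ odd \\
\hline
Theorem~\ref{main}, cf.\ \cite{BCL08} & $R^{3k}$ & $R^3q^{1/3}+1$ & $R$ even, $(k,6)=1$ \\
Theorem~\ref{even} & $R^3$ & $2q^{1/3}$ & $R>2$ even \\
Theorem~\ref{even} & $R^n$ & $\leq 2R^{4/3}q^{1/3}$ & $R>2$ even, $n\geq 9$ odd \\
\hline
\end{tabular}
\end{center}
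\caption{Non-exceptional permutation polynomials of low degree; $R$ is a prime power}
\label{examples}
\end{table}

Let $P>1$ and $Q>1$ be powers of $p$ and let $q=Q^3$. The cosets of $GF(Q)^*$ in $GF(q)^*$ are the
points of the projective plane $PG(2,Q)$. Let $\mu$ be the group of $(Q-1)$-th powers in $GF(q)^*$,
which is cyclic of odd order $Q^2+Q+1$, and let $\mu^{P-1}$ be its subgroup of $(P-1)$-th powers.
Suppose that $c\in\mu\setminus\mu^{P-1}$ and put
$$F(x)=x^{PQ+1}-cx^{P+Q}=x^{P+Q}\bigl(x^{(P-1)(Q-1)}-c\bigr).$$
By the choice of $c$ this has no zero in $GF(q)^*$. Since $F(\lambda x)=\lambda^{P+1}F(x)$ for
$\lambda\in GF(Q)$, it induces a map from the points of $PG(2,Q)$ to themselves.

This map is a cross product. Choose $\xi\in K$ with $\xi^{(P-1)(Q-1)}=c^{-1}$ and put
$\nu=\xi^{q-1}$. Then $\nu^{P-1}=c^{-(Q^2+Q+1)}=1$. For $x\in GF(q)^*$ write
$$X=\xi x,\qquad Y=X^{PQ+1}-X^{P+Q}=\xi^{PQ+1}F(x),\qquad v=(X,X^Q,X^{Q^2}),$$
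and let $v^P$ be the vector of the $P$-th powers of the coordinates of $v$. As $X^{Q^3}=\nu X$ and
$\nu^P=\nu$, we have
\begin{equation}\label{cross}
w:=v\times v^P=(Y^Q,\ \nu^{-1}Y^{Q^2},\ Y).
\end{equation}
The vector $v^P$ is orthogonal both to $w$ and to $w^P=v^P\times v^{P^2}$, and these two vectors are
linearly independent. For otherwise their first and third coordinates give $Y^{(P-1)(Q-1)}=1$, that
is, $F(x)^{(P-1)(Q-1)}=c^{P+1}$. Then $c^2\in\mu^{P-1}$, and so $c\in\mu^{P-1}$ because $\mu$ has
odd order.

Hence $w$, even up to a scalar, determines $v$ up to a scalar, and so determines $x^{Q-1}$. By
(\ref{cross}), multiplying $F(x)$ by an element of $GF(Q)^*$ only multiplies $w$ by that element. We
have proved the following lemma.

\begin{lemma}\label{plane}
If $c\in\mu\setminus\mu^{P-1}$ then $F$ has no zero in $GF(q)^*$ and permutes the points of
$PG(2,Q)$.\done
\end{lemma}

The binomials $F$ are not new. In the form $x^{p^s+1}-cx^{p^k+p^{2k+s}}$, and under suitable
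conditions on $s$, $k$ and $c$, they are the almost perfect nonlinear functions of Budaghyan, Carlet
and Leander \cite{BCL08} when $p=2$, and the planar functions of Zha, Kyureghyan and Wang
\cite{ZKW09} when $p$ is odd. The former were shown in \cite{BCL08} to be permutations when $k$ is
odd. The connection between planar functions and bijections of $PG(2,Q)$ is developed by
G\"olo\u{g}lu and K\"olsch \cite{GK26}, and we claim no novelty for Lemma~\ref{plane}.

We add two things. The first is to keep $P$ fixed while $Q$ grows, so that $s$ stays close to $k$ and
$F$ has degree $O(q^{1/3})$. The second deals with odd $q$, where $F(-x)=F(x)$ and $F$ is never a
permutation polynomial. Here we halve both exponents. To see that the result is not exceptional we use
the usual curve attached to a binomial.

\begin{lemma}\label{binomial}
Let $m>r>0$ and $c\neq 0$. If one of $m$ and $r$ is prime to $p$ and does not divide the other, then
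$f(x)=x^m-cx^r$ is not exceptional.
\end{lemma}

{\it Proof.}
The rational function $\phi(z)=c(z^r-1)/(z^m-1)$ has a simple pole at a primitive $m$-th root of
unity or a simple zero at a primitive $r$-th root of unity. So the curve $x^{m-r}=\phi(z)$ is
absolutely irreducible. By Weil's theorem it has an affine point with $x\neq 0$ and $z^m\neq 1$ over
every sufficiently large extension of $GF(q)$. At such a point $f(zx)=f(x)$ and $zx\neq x$.\done

\begin{theorem}\label{criterion}
Let $P>1$ and $Q>1$ be powers of an odd prime, let $q=Q^3$ and let $c\in\mu$. The binomial
$$f(x)=x^{(PQ+1)/2}-cx^{(P+Q)/2}$$
permutes $GF(q)$ if and only if $c\notin\mu^{P-1}$ and $((P+Q)/2,\,Q-1)=1$. It is never exceptional.
\end{theorem}

{\it Proof.}
Put $r=(P+Q)/2$. The two exponents differ by $(Q-1)(P-1)/2$, which is a multiple of $Q-1$. Therefore
\begin{equation}\label{homog}
f(\lambda x)=\lambda^rf(x)\quad\mbox{for all }\lambda\in GF(Q),\qquad\mbox{and}\qquad f(x^2)=F(x).
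\end{equation}
If $(r,Q-1)>1$ then $f$ is not injective on $GF(Q)$. If $c\in\mu^{P-1}$ then $F$ has a non-zero root in
$GF(q)$, and hence so has $f$. Thus both conditions are necessary.

Suppose that they hold. The group $GF(q)^*/GF(Q)^*$ has odd order, so squaring permutes it. By
(\ref{homog}) and Lemma~\ref{plane}, $f$ has no zero in $GF(q)^*$ and permutes the cosets of
$GF(Q)^*$. It is injective on each coset because $(r,Q-1)=1$. Since $f(0)=0$, it permutes $GF(q)$.

The degree of $f$ is prime to $p$, so the last assertion follows from Lemma~\ref{binomial}.\done

It remains to see that the conditions can be met with $P$ fixed. This gives our main result.

\begin{theorem}\label{main}
Let $R$ be any prime power, let $(k,6)=1$ and let $q=R^{3k}$. Then $GF(q)$ has a non-exceptional
permutation binomial of degree $(R^3q^{1/3}+1)/2$ if $R$ is odd, and of degree $R^3q^{1/3}+1$ if $R$
is even. If $R\equiv 1 \bmod 3$ then the factor $R^3$ can be replaced by $R$, and $k$ need only be
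odd.
\end{theorem}

{\it Proof.}
Put $Q=R^k$, and put $P=R^3$ for the first assertion and $P=R$ for the second. The numbers $P-1$ and
$Q^2+Q+1$ have a common factor, namely $R^2+R+1$ in the first case and $3$ in the second. So a
generator $c$ of $\mu$ does not lie in $\mu^{P-1}$.

A common divisor of $P+Q$ and $Q-1$ divides $P+1$. It therefore divides $(P^2-1,Q-1)=R-1$, and since
$P+1\equiv 2 \bmod (R-1)$ it divides $2$. If $R$ is odd then $P\equiv Q\equiv R \bmod 4$, so $(P+Q)/2$
is odd and Theorem~\ref{criterion} applies. If $R$ is even then $(P+1,Q-1)=1$, so $F$ is injective on
each coset of $GF(Q)^*$. It is then a permutation polynomial by Lemma~\ref{plane}, and it is not
exceptional by Lemma~\ref{binomial}.\done

Taking $R=p$ we obtain infinitely many non-squares $q$ in each characteristic. For $p=3$ these are the
fields $GF(3^n)$ with $n\equiv\pm 3 \bmod 18$, all of which occur in \cite{BZ04}. For example, if $c$
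has order $3^{10}+3^5+1$ then
$$x^{3281}-cx^{135}$$
permutes $GF(3^{15})$, where the Ree-Tits polynomial has degree $13125$.

For the remaining odd non-squares $q=p^{2h+1}$, Lemma~\ref{binomial} at least gives the exponent $1/2$
in every characteristic. Let $\alpha=\sqrt{pq}$ and let $s$ and $t$ be positive integers with
$s^2-pt^2=1$. Then $(s+t\alpha)(s-t\alpha)\equiv 1 \bmod (q-1)$, so $x^{s+t\alpha}$ permutes $GF(q)$.
So does $x^{\alpha}-ax$ if $a$ is a non-square. Their composition reduces modulo $x^q-x$ to
$$x^{s\alpha+pt}-ax^{t\alpha+s},$$
whose degree is $O(\sqrt q)$ for fixed $p$. The smaller exponent is prime to $p$, and it does not
divide the larger because $s(s\alpha+pt)-pt(t\alpha+s)=\alpha$.

In even characteristic the exponent $1/3$ can be reached without $q$ being a cube. The polynomials are
products of two additive polynomials, a shape studied in \cite{BCHO01}. To show that they are not
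exceptional we use, as Ball and Zieve did, the classification of Fried, Guralnick and Saxl
\cite{FGS93}, in the following form (see \cite{Zieve13}). For $q$ even, an exceptional polynomial over
$GF(q)$ is a composition of polynomials each of which has degree a power of $2$, or has degree
$2^{a-1}(2^a-1)$ with $a$ odd, or is $x^{\ell}$ with $\ell$ an odd prime, or is a Dickson polynomial
of odd prime degree not dividing $q^2-1$.

\begin{theorem}\label{even}
Let $R>2$ be a power of $2$ and let $q=R^n$, where $n=3$ or $n\geq 9$ is odd. Then $GF(q)$ has a
non-exceptional permutation polynomial of degree at most $2R^{4/3}q^{1/3}$. If $3$ divides $n$ it has
one of degree $2q^{1/3}$.
\end{theorem}

{\it Proof.}
Write $z_i=z^{R^i}$ for $z\in GF(q)$, with indices modulo $n$. Let $k$ be the integer nearest to $n/3$
and choose $\beta\in GF(q)^*$ whose norm to $GF(R)$ is not $1$. The additive maps
$$x\mapsto u=x+\beta x_{n-2k}\qquad\mbox{and}\qquad z\mapsto z+\beta_kz_{-k}$$
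are bijective, since a non-zero root of either would force the norm of $\beta$ to be $1$. The map
$u\mapsto z=uu_k$ is bijective, since $n$ is odd and so $(R^k+1,q-1)=1$. The composition of the three
maps is
$$x\mapsto u(u_k+\beta_ku_{-k})=(x+\beta x_{n-2k})(x_k+\gamma x_{n-3k}),$$
where $\gamma=\beta_k\beta_{-k}$, because the two terms in $x_{-k}$ cancel.

If $n=3k$ this is the polynomial $f(x)=\beta x^{2Q}+(1+\beta\gamma)x^{Q+1}+\gamma x^2$, where $Q=R^k$.
Here $\beta\gamma$ is the norm of $\beta$ to $GF(Q)$, which is not $1$, so $f'\neq 0$. Hence the curve
$(f(X)-f(Y))/(X-Y)=0$ does not contain the diagonal. The origin is a non-singular point of this curve,
so the component through it is absolutely irreducible and defined over $GF(q)$. Thus $f$ is not
exceptional.

Now let $n=3k\pm 1$, so that $k$ is even and $k\geq 4$. After replacing $x$ by $x^R$ in the case
$n=3k-1$, we have a permutation polynomial $f=AB$, where
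$$A=a_0x^R+a_1x^{R^k},\qquad B=b_0x+b_1x^{R^{k+1}}$$
and all four coefficients are non-zero. Its degree is $(R+1)R^k\leq 2R^{4/3}q^{1/3}$. Since $f'=b_0A$,
the critical points of $f$ are the roots of $A$. As roots of $f$ they have multiplicity $R$, apart from
the common roots of $A$ and $B$, which have multiplicity $R+1$. The ratio of two non-zero common roots
lies in $GF(R^{k-1})\cap GF(R^{k+1})=GF(R)$, so there are at most $R$ common roots.

Suppose that $f$ is exceptional and let $\ell$ be a prime dividing $R+1$. Then $\ell$ divides $q+1$, and
$\ell$ does not divide $2^a-1$ for any odd $a$ because $2$ has even order modulo $\ell$. By the
classification, $f=G(H^{\ell})$ for some polynomials $G$ and $H$. Every root of $H$ is a root of
$f-G(0)$ with multiplicity divisible by $\ell$, and so is a common root of $A$ and $B$. Hence
$\ell\deg H\leq R(R+1)$.

Let $\zeta\in K$ have order $\ell$, let $y$ be a solution of $H(y)=\zeta H(x)$ in an extension of
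$K(x)$, and extend the valuation given by the degree in $x$ to $K(x,y)$. Then $y$ is $\eta x$ plus a
term of lower degree, where $\eta\in K$ and $\eta\neq 1$. We have $f(y)=f(x)$, so $\eta^{R+1}=1$ and
$$a_1(y^{R+1}+x^{R+1})^{R^k}=a_0(1+\eta^{-2})x^{R^{k+1}+R}+\mbox{terms of lower degree}.$$
As $\eta^{-2}\neq 1$, the element $y^{R+1}+x^{R+1}$ has degree $R+R^{1-k}$. This requires
$[K(x,y):K(x)]\geq R^{k-1}\geq R^3$, whereas $[K(x,y):K(x)]\leq\deg H<R^2$.\done

In particular the degree $q^{1/3+o(1)}$ is attained as $q=2^N$ runs through all powers of $2$ with $N$
odd and composite. To see this, take $R=2^g$ where $g\leq\sqrt N$ is the least prime factor of $N$.

We turn to lower bounds. Over a prime field the cube root appears again, provided that the
multiplicities of the roots of $f'$ are bounded. The proof uses a Wronskian in the manner of St\"ohr and
Voloch \cite{SV86}, together with Cartier's descent to $p$-th powers. We also need a theorem of Fried
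\cite{Fried70}, in the form given by Turnwald \cite{Turnwald95}. It says that if $f$ is indecomposable
over $GF(p)$ and $1<\deg f<p$, then $(f(X)-f(Y))/(X-Y)$ is absolutely irreducible, unless $f$ is a power
or a Dickson polynomial up to composition with linear polynomials over $GF(p)$.

\begin{theorem}\label{prime}
Let $f$ be a non-exceptional permutation polynomial of the prime field $GF(p)$, of degree $m$. Let $e$ be
the least common multiple of the multiplicities of the roots of all the polynomials $f-b$, $b\in K$.
Then $p\leq em^3/2$. In particular, if $f'$ has no repeated root then $m\geq p^{1/3}$.
\end{theorem}

{\it Proof.}
Suppose that $p>em^3/2$, so that $m<p$. The indecomposable factors of $f$ are permutation polynomials
and one of them is not exceptional. Passing to that factor increases neither $m$ nor $e$, so we may
assume that $f$ is indecomposable. Powers and Dickson polynomials which permute $GF(p)$ are exceptional.
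So by Fried's theorem the Galois group $G$ of $f(X)-y$ over $K(y)$ is doubly transitive on the roots
$\rho_1,\ldots,\rho_m$. Its order is prime to $p$, so the vectors of $K^m$ with sum zero form an
irreducible $G$-module. No quadratic permutes $GF(p)$, so $m\geq 3$, and after a translation we may
assume that $\rho_1+\cdots+\rho_m=0$.

For each $b\in K\cup\{\infty\}$ extend the order of vanishing at $y=b$ to a valuation $v_b$ of the
splitting field. The ramification is tame, so $v_b$ takes values in $\frac1e{\mathbb Z}$ if $b\in K$ and
in $\frac1m{\mathbb Z}$ if $b=\infty$. Regard $K(x)$ as a vector space over $K(y)$, where $y=f(x)$. For
a non-zero subspace $M$ with basis $\theta_1,\ldots,\theta_r$, let $W$ be the vector of the $r\times r$
minors of the matrix $(\theta_i(\rho_j))$, let $v_b(W)$ be the least valuation of a minor, and put
$$h(M)=-\sum_b v_b(W).$$
This does not depend on the basis, and it is an integer multiple of $1/(em)$.

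The group $G$ permutes the minors up to sign. If $\Delta$ is a non-zero minor, the product formula for
its norm gives
$$0=\sum_b\sum_{g\in G}v_b(g\Delta)\geq -|G|\,h(M).$$
So $h(M)\geq 0$. If $h(M)=0$ then $v_b(g\Delta)=v_b(W)$ for all $b$, $g$ and $\Delta$. In that case the
ratios of the non-zero minors have no zeros or poles and are constant, so the row space of the matrix is
spanned by a $G$-submodule of $K^m$.

Now let $D=d/dy$ and let $M$ be spanned by $x,Dx,D^2x,\ldots$. If $r$ is its dimension then
$x,Dx,\ldots,D^{r-1}x$ is a basis, which we use to define $W$. The elements of $M$ have trace zero, so
$r\leq m-1$. At $b\in K$ the $\rho_j$ are Puiseux series in $y-b$, and they fall into cycles, one for each
distinct root of $f-b$. Let there be $m-k_b$ cycles, so that $\sum k_b=\deg f'=m-1$. In each cycle
replace one column of the matrix by the sum of the columns of the cycle. This does not change $v_b(W)$.
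The new columns consist of power series, and the entries of the other $k_b$ columns have valuation at least
$-(r-1)$. Hence
\begin{equation}\label{finite}
\sum_{b\in K}v_b(W)\geq -(r-1)(m-1).
\end{equation}
At infinity $v_\infty(D^i\rho_j)\geq i-1/m$, so $v_\infty(W)\geq r(r-1)/2-1$. Together these give
$h(M)\leq m^2/2$.

The elements $1,x^p,\ldots,x^{(m-1)p}$ form a basis of $K(x)$ over $K(y)$ and are killed by $D$. Take the
basis of $M$ which is in reduced echelon form with respect to them. The derivative of any of its members
lies in $M$ and has all its pivot coordinates zero, so it is zero. This basis therefore has the form
$\theta_1^p,\ldots,\theta_r^p$ with $\theta_i\in K(x)$. If $M'$ is the span of the $\theta_i$ then
$h(M)=p\,h(M')$, and so $h(M')\leq m^2/(2p)<1/(em)$. It follows that $h(M')=0$ and $h(M)=0$. By
irreducibility $r=m-1$, and (\ref{finite}) now gives
\begin{equation}\label{infinite}
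v_\infty(W)\leq (m-1)(m-2).
\end{equation}

So far we have hardly used that $f$ is a permutation polynomial. Put $\tau=y^{-1/m}$ and expand
$x=\sum_{i\geq -1}c_i\tau^i$ at infinity, where $c_{-1}\neq 0$. If $0<mj<2p-2$ then the coefficient of
$x^{p-1}$ in $f^j$ is $-\sum_{a\in GF(p)}f(a)^j=0$. In other words the residue of $x^{-p}f^j\,dx$ at
infinity is zero. Since $x^{-p}=c_{-1}^{-p}\tau^p+O(\tau^{2p})$ and $f^j=\tau^{-mj}$, this residue is
$c_{-1}^{-p}\,ic_i$ with $i=mj-p$. Therefore
\begin{equation}\label{gap}
c_i=0\quad\mbox{whenever }i\equiv -p \bmod m\ \mbox{ and }\ i<p-2.
\end{equation}

For each residue $j$ modulo $m$, let $u_j$ be the sum of the terms $c_i\tau^i$ with $i\equiv j$. The
roots are obtained from $x$ by multiplying $\tau$ by the $m$-th roots of unity, so an invertible constant
change of columns replaces them by the $u_j$. We have $u_0=0$, so $v_\infty(W)$ is the valuation of the
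Wronskian of $u_1,\ldots,u_{m-1}$. One of these series has valuation $-1/m$ and the others have positive
valuation. By (\ref{gap}), one has valuation at least $(p-2)/m$. Each derivative raises the valuation by
at least one, so
$$v_\infty(W)\geq \frac{(m-1)(m-2)}{2}+\frac{p-3}{m}.$$
With (\ref{infinite}) this gives $p\leq m(m-1)(m-2)/2+3<m^3/2$, a contradiction.

Finally, if $f'$ has no repeated root then $e\leq 2$.\done

These results fall short of determining the best exponent. Let $\vartheta$ be the infimum of the numbers
$t$ such that infinitely many fields $GF(q)$ have a non-exceptional permutation polynomial of degree at
most $q^t$. Weil's bound and Theorem~\ref{main} give
$$1/4\leq\vartheta\leq 1/3,$$
and the same holds if $q$ is restricted to the non-squares of any one characteristic.
Theorem~\ref{prime} does not close the gap, since it concerns prime fields and our examples need a proper
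subfield other than $GF(2)$. Nor do we have an infinite family of degree $o(\sqrt q)$ with $q=p^n$ and
$n$ prime.

There is some reason to doubt that Weil's exponent can be improved for all $q$. Bierbrauer's planar
functions \cite{Bierbrauer10} include, up to a field automorphism, a binomial $x^{pQ+1}-cx^{p+Q}$ over
$GF(Q^4)$ whenever $p\equiv 1 \bmod 4$ and $Q$ is an odd power of $p$. Halving its exponents gives a
non-exceptional polynomial of degree $O(q^{1/4})$, where $q=Q^4$, which is injective on the squares of
$GF(q)$. However $PG(3,Q)$ has an even number of points, so the proof of Theorem~\ref{criterion} does not
apply, and we have not obtained a permutation polynomial in this way.

\end{document}
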